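\documentclass[11pt,a4paper]{article}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\let\epsilon\varepsilon
\newcommand{\SH}{\mathcal{S}}
\newcommand{\OP}[1]{\textnormal{\textsc{#1}}}
\newcommand{\INSERT}{\OP{insert}}
\newcommand{\MELD}{\OP{meld}}
\newcommand{\FINDMIN}{\OP{find-min}}
\newcommand{\DELETE}{\OP{delete}}
\newcommand{\EXTRACTMIN}{\OP{extract-min}}
\newcommand{\MAKEHEAP}{\OP{make-heap}}
\newcommand{\CUT}{\OP{cut}}
\newcommand{\KEY}[1]{\mathrm{key}(#1)}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Recursive Soft Sequence Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A soft heap is a priority queue that may raise the keys of its items, as long as at most $\epsilon N$ of the items present have raised keys after $N$ insertions. Brodal~\cite{Brodal21} showed that merging sorted sequences yields a soft heap with amortized $O(\lg\frac1\epsilon)$ time insertions and amortized constant time for all other operations, in which only deletions corrupt items and all corruptions are reported.

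We give a simpler proof by building a soft heap from another soft heap. Items are merged into sorted runs of length $O(1/\epsilon)$, and each run hands its items, two at a time, to an inner soft heap with error parameter~$\epsilon/4$. The error bound is a single induction step, and the running time is a single geometric sum. No witness-sets, suffix-min references or lazy operations are needed. Independently, we give a short analysis of Brodal's original structure.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Chazelle's \emph{soft heap}~\cite{Chazelle00} escapes the sorting lower bound by \emph{car-pooling}: several items travel together under the largest of their keys. His implementation uses binomial trees. Kaplan and Zwick~\cite{KaplanZ09} replaced them by binary trees, and Kaplan, Tarjan and Zwick~\cite{KaplanTZ13} simplified the result further. Kaplan, Kozma, Zamir and Zwick~\cite{KaplanKZZ19} then proposed a stronger interface, where insertions corrupt nothing and deletions report what they corrupt. Brodal~\cite{Brodal21} designed two structures for this interface, the \emph{soft sequence heap} and a ternary version of~\cite{KaplanTZ13}.

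In these papers the stronger interface is an extra requirement, met by an extra mechanism. Our observation is that it is also the right induction hypothesis. A soft heap with this interface can be implemented by sorted sequences and one soft heap with the same interface that receives a constant factor fewer insertions.

\subsection{Soft heaps}
\label{sec:interface}

An item $e$ has a \emph{real} key $\KEY{e}$ from a totally ordered universe. While it is in a soft heap it also has a \emph{current} key, which starts as the real key and never decreases. The item is \emph{corrupted} if its current key exceeds its real key. Following~\cite{Brodal21,KaplanKZZ19}, the operations are these.

\begin{itemize}
\item $\MAKEHEAP()$ returns a new empty heap.
\item $\INSERT(\SH,e)$ adds $e$ to $\SH$. No item becomes corrupted.
\item $\MELD(\SH_1,\SH_2)$ replaces two heaps by their union. No item becomes corrupted.
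\item $\FINDMIN(\SH)$ returns $(e,k)$, where $k$ is the smallest current key in the non-empty heap~$\SH$ and $e$ is an item with this current key.
\item $\DELETE(\SH,e)$ removes the item $e$, given by reference. It returns the list $C$ of the remaining items that become corrupted during the operation.
\item $\EXTRACTMIN(\SH)$ computes $(e,k)=\FINDMIN(\SH)$, then $C=\DELETE(\SH,e)$, and returns $(e,k,C)$.
\end{itemize}

We write $N(\SH)$ for the number of insertions into $\SH$, including those into heaps melded into~$\SH$. A \emph{history} is a sequence of operations that starts with no heaps. Logarithms are binary, and in time bounds $\lg\frac1\epsilon$ means $\max(1,\lg\frac1\epsilon)$.

\subsection{Applications and related work}

Soft heaps underlie the minimum spanning tree algorithms of Chazelle~\cite{Chazelle00a} and of Pettie and Ramachandran~\cite{PettieR02}, and the selection algorithms of~\cite{KaplanKZZ19}. Recent uses include heaps with silent deletions~\cite{BerendsohnGK26} and selection under partial information~\cite{Berendsohn26}. Thorup, Zamir and Zwick~\cite{ThorupZZ19} relate soft heaps on the word RAM to sorting.

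Our main rule is borrowed from one of these applications. To select from a heap-ordered tree, Kaplan \textit{et al.}~\cite[Section~3]{KaplanKZZ19} insert the children of a node into a soft heap as soon as the node is extracted or corrupted. We apply this rule along sorted sequences. Moving two items at a time on demand is the double filling of~\cite{KaplanTZ13}, and the use of sequence heaps is from~\cite{Brodal21}. Recursion on groups represented by their largest keys occurs in Frederickson's heap selection~\cite{Frederickson93}. Hierarchies of sorted buffers that pass on every second key are standard in quantile summaries~\cite{KarninLL16,MunroP80}. We are not aware of an earlier reduction of soft heaps to themselves.

\subsection{Results}

We reprove the main theorem of~\cite{Brodal21}.

\begin{theorem}
\label{thm:main}
Fix $0<\epsilon<1$. Soft sequence heaps implement the operations of Section~\ref{sec:interface}, with at most $\epsilon N(\SH)$ corrupted items in each heap~$\SH$. A history of $m$ operations, $N$ of them insertions, takes $O(m+N\lg\frac1\epsilon)$ time. That is, the amortized time is $O(\lg\frac1\epsilon)$ for {\INSERT} and $O(1)$ for every other operation.
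\end{theorem}

Our main proof uses a simpler, recursive soft sequence heap. Like the original, it is deterministic and comparison based, and it orders items by merging sorted lists. For a reader who takes the theorem as a statement about the exact structure of~\cite{Brodal21}, Section~\ref{sec:original} proves that too. Neither proof relies on an outside result.

The simplest earlier proofs we know are listed in Table~\ref{tab:comparison}. Each solves a recurrence for the size of a pool as a function of its rank and sums the corruptions over all ranks. Each also maintains the minimum of an unbounded list of trees or sequences, and must amortize the cost of doing so. The recursive proof has none of these steps. A pool has at most two items, the minimum is recomputed from scratch after every update, and the correctness and error proofs use the inner heap only through its interface. Arbitrary deletions are carried out at once, and {\MELD} needs no potential function.

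\begin{table}[t]
\centering
\small
\caption{Soft heaps supporting the interface of Section~\ref{sec:interface}}
\label{tab:comparison}
\medskip
\begin{tabular}{llll}
 & Pool size & Minimum & Insertions do not corrupt, by \\
\hline
Binary trees \cite{KaplanKZZ19,KaplanTZ13} & grows with rank & implicit suffix-min & lazy insertions \\
Ternary trees \cite{Brodal21} & grows with rank & suffix-min & two kinds of filling \\
Sequences \cite{Brodal21} & grows with rank & suffix-min & witness-sets \\
\textbf{New} (Section~\ref{sec:recursive}) & at most two & recomputed & a first pool of size one \\
\hline
\end{tabular}
\end{table}

\subsection{Structure of paper}

Section~\ref{sec:sequence-heaps} describes ordinary sequence heaps of bounded rank. Section~\ref{sec:recursive} adds the recursion and proves Theorem~\ref{thm:main}. Section~\ref{sec:original}, which is independent of Section~\ref{sec:recursive}, treats the original structure.

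%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sequence heaps}
\label{sec:sequence-heaps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use a sequence heap~\cite{Brodal21,Sanders00} in which merging stops at a fixed rank. Let
\[
r_0=\ceil{\lg\tfrac4\epsilon}\quad\text{and}\quad b=2^{r_0},
\qquad\text{so that}\quad b\ge \tfrac4\epsilon\quad\text{and}\quad b\ge8 .
\]
A \emph{sequence} is a doubly linked list of items sorted by real key, together with a \emph{rank}. A newly inserted item forms a sequence of rank~$0$, and merging two sequences of rank $r$ gives one of rank $r+1$. An item can be unlinked in constant time. The sequence then keeps its rank, even if it becomes empty.

A \emph{buffer} holds at most one sequence of each rank $0,\ldots,r_0-1$. Its smallest item is found in $O(r_0)$ time by inspecting the first items. Two buffers are \emph{added} like binary numbers, where a carry is produced by merging two sequences of equal rank. This takes $O(r_0)$ time plus time linear in the lengths of the merged sequences. An addition may overflow and produce one sequence of rank~$r_0$. This sequence is called a \emph{run}. It leaves the buffer and is never merged again.

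Each run stems from its own $b$ insertions. Hence $N$ insertions produce at most $N/b$ runs, each of at most $b$ items. Every item takes part in at most $r_0$ merges.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recursive soft sequence heaps}
\label{sec:recursive}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to find the minimum among the runs. We leave this to an inner soft heap.

\subsection{Pools and leaders}

Items leave a run from the front, in groups called \emph{pools}. The first pool of a run takes one item. Each later pool takes two, or one if only one is left. The real key $\KEY{P}$ of a pool $P$ is the largest real key of its items when it is formed, and never changes. For example, the run $(2,3,5,7,8,9,11,12)$ yields the pools $\{2\}$, $\{3,5\}$, $\{7,8\}$, $\{9,11\}$, $\{12\}$, with keys $2,5,8,11,12$.

Each pool is inserted into the inner heap as a single item. The most recent pool of a run is its \emph{leader}. The next pool is formed only when the leader is deleted from the inner heap or becomes corrupted there.

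\subsection{The representation details}

A heap $\SH$ with $N(\SH)=0$ is represented by \emph{nil}. Any other heap consists of a buffer, its runs, the stored answer to $\FINDMIN(\SH)$, and an \emph{inner heap}~$\SH'$. The inner heap is a recursive soft sequence heap with error parameter $\epsilon/4$, possibly nil, whose items are the non-empty pools of~$\SH$.

Each item of $\SH$ lies in exactly one place: the buffer, a run, or a pool. An item in a pool refers to the pool, a pool refers to its run, and a run refers to its leader. No list of the runs is kept.

The current key of an item in a pool $P$ is defined as the current key of $P$ in~$\SH'$. For all other items it is the real key. Between operations we maintain the following invariant.
\begin{itemize}
\item[$(*)$] The leader of every non-empty run is an uncorrupted item of~$\SH'$, and every uncorrupted item of $\SH'$ is a leader.
\end{itemize}

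\subsection{Soft heap operations}

The helper $\CUT(L,j)$ does nothing if the run $L$ is empty. Otherwise it moves the first $\min(j,|L|)$ items of $L$ to a new pool~$P$, makes $P$ the leader of~$L$, and calls $\INSERT(\SH',P)$.

Every operation that changes $\SH$ ends by recomputing the stored minimum in $O(r_0)$ time. There are at most two candidates: the smallest item of the buffer, and any item of the pool returned by $\FINDMIN(\SH')$. We store one with the smaller current key, together with that key.

\begin{itemize}
\item $\MAKEHEAP()$ returns nil, and $\FINDMIN(\SH)$ returns the stored answer.

\item $\MELD(\SH_1,\SH_2)$ returns the other heap if one of the two is nil. Otherwise it melds the inner heaps and adds the buffers. If the addition produces a run~$L$, it calls $\CUT(L,1)$.

\item $\INSERT(\SH,e)$ replaces $\SH$ by its meld with a new heap that has only $e$ in its buffer and a nil inner heap.

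\item $\DELETE(\SH,e)$ unlinks $e$ from its sequence or pool. Unless this empties a pool, it returns $C=\emptyset$. If it empties a pool~$P$, it builds $C$ as follows.
\begin{enumerate}
\item Let $C'=\DELETE(\SH',P)$. For each $Q\in C'$, put in $C$ the items of $Q$ whose real key equals $\KEY{Q}$.
\item For each run $L$ whose leader is in $C'\cup\{P\}$, call $\CUT(L,2)$. If this forms a pool containing an item of smaller real key than the pool, put that item in~$C$.
\end{enumerate}

\item $\EXTRACTMIN(\SH)$ calls {\FINDMIN} and {\DELETE}, as in its definition.
\end{itemize}

\subsection{Analysis}

Keys need not be distinct. We first show that the recursion shrinks.

\begin{lemma}
\label{lem:shrink}
$N(\SH')\le\frac58N(\SH)$.
\end{lemma}
\begin{proof}
At most $N(\SH)/b$ runs have been produced. Each yields at most $1+\ceil{(b-1)/2}=1+b/2\le\frac58b$ pools, since $b\ge8$.
\end{proof}

This count does not depend on the answers given by the inner heaps. So in a history with $N$ insertions, the calls on inner heaps form a history with at most $\frac58N$ insertions. We prove the next two lemmas by induction on~$N$, for all $\epsilon$ at once. If $N=0$, all heaps are nil. If $N>0$, we may assume that the inner heaps satisfy both lemmas with error parameter~$\epsilon/4$.

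\begin{lemma}
\label{lem:correct}
The operations maintain $(*)$ and behave as specified in Section~\ref{sec:interface}.
\end{lemma}
\begin{proof}
The current key of an item can change only when the item enters a pool or the current key of its pool rises. Hence it never decreases.

During {\MELD} and {\INSERT}, the inner operations corrupt no pool. A new non-empty run gets an uncorrupted leader, whose single item keeps its key. So $(*)$ is preserved and no item becomes corrupted.

During {\DELETE}, the only pools deleted from $\SH'$ or newly corrupted there are those in $C'\cup\{P\}$. Step~2 gives new leaders to exactly the non-empty runs that these pools lead. The new leaders stay uncorrupted, because insertions into $\SH'$ corrupt nothing. So $(*)$ is preserved. An item becomes corrupted in one of two ways. Either it is in a pool of the same real key and that pool becomes corrupted, or it enters a pool of larger real key. Steps 1 and~2 report exactly these items.

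Finally, consider an item in a run with leader~$P$. Since the run is sorted, the key of the item is at least $\KEY{P}$. By~$(*)$, the pool $P$ is non-empty and its items have current key $\KEY{P}$. Thus the smallest current key is attained in the buffer or in a pool, and the stored minimum is correct.
\end{proof}

\begin{lemma}
\label{lem:corruptions}
At most $\epsilon N(\SH)$ items of $\SH$ are corrupted.
\end{lemma}
\begin{proof}
By $(*)$, the inner heap holds at most one uncorrupted pool per run, hence at most $N(\SH)/b\le\frac\epsilon4N(\SH)$ of them. By induction it holds at most $\frac\epsilon4N(\SH')\le\frac\epsilon4N(\SH)$ corrupted pools. Every corrupted item lies in a pool, and a pool has at most two items. The total is at most $2\left(\frac\epsilon4+\frac\epsilon4\right)N(\SH)=\epsilon N(\SH)$.
\end{proof}

\begin{lemma}
\label{lem:time}
A history of $m$ operations with $N$ insertions takes $O(m+Nr_0)$ time.
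\end{lemma}
\begin{proof}
{\MAKEHEAP}, {\FINDMIN}, and {\MELD} with a nil argument take constant time and make no inner call. Call the other operations \emph{updates}. There are at most $3N$ updates, since an item is deleted at most once, and melding two non-nil heaps lowers the number of non-nil heaps, which only insertions raise.

Leave aside the updates of inner heaps. What remains is $O(r_0)$ time per update, $O(r_0)$ time per item for merging, and $O(1)$ time per pool, since a pool is formed, reported and deleted at most once each. This is $O(Nr_0)$ in total.

The same bound applies at every depth of the recursion. At depth $i$ there are at most $(5/8)^iN$ insertions, by Lemma~\ref{lem:shrink}. The error parameter there is $\epsilon/4^i$, so the rank threshold is $r_0+2i$. All updates together therefore take time
\[
O\Bigl(\,\sum_{i\ge0}\left(\tfrac58\right)^iN\,(r_0+2i)\Bigr)=O(Nr_0). \qedhere
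\]
\end{proof}

Since $r_0=O(\lg\frac1\epsilon)$, Lemmas~\ref{lem:correct}--\ref{lem:time} prove Theorem~\ref{thm:main}.

\paragraph*{Remarks}

One more application of the reduction moves the cost $O(\lg\frac1\epsilon)$ from insertions to deletions, as in~\cite{KaplanTZ13} and \cite[Section~4]{Brodal21}. At the outermost level only, let the buffer be a Fibonacci heap~\cite{FredmanT87}. With $n$ items, this supports deletions in amortized $O(\lg n)$ time, and insertion, melding and finding the minimum in amortized constant time. Once the buffer has absorbed at least $b$ insertions, and thus fewer than~$2b$, it becomes a run. Its items are then labelled with the run, and a new buffer is started. Let {\CUT} extract the smallest items of a run.

Lemmas~\ref{lem:correct} and~\ref{lem:corruptions} hold as before, using $N(\SH')\le N(\SH)$. After $D$ deletions, at most $D$ pools have been emptied, and at most $\epsilon N/2$ are present by the proof of Lemma~\ref{lem:corruptions}. Each pool costs $O(r_0)$ amortized time, including its insertion into the inner heap. The total is $O(m+(D+\epsilon N)r_0)=O(m+D\lg\frac1\epsilon)$.

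%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soft sequence heaps with witness-sets}
\label{sec:original}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{thm:main} for the unmodified structure of~\cite{Brodal21}. Brodal assigns an interval of keys to each pruned item and solves a recurrence for the overlap of these intervals. We count list entries in suffixes instead, much as rank errors are counted in~\cite{MunroP80}. As in his analysis, keys are taken to be distinct. Let $t=\ceil{\lg\frac1\epsilon}$.

\paragraph*{The structure}
A heap is a list of non-empty sequences of increasing ranks. {\INSERT} and {\MELD} merge sequences of equal rank as in Section~\ref{sec:sequence-heaps}, but with no limit on the rank. Thus $N$ insertions create at most $N/2^r$ sequences of rank~$r$. Each item $e$ of a sequence owns two linked lists $C(e)$ and $W(e)$, initially empty. A new sequence of rank $t+2j$, where $j\ge1$, undergoes a \emph{$j$-pruning}, which takes out every item $e$ in an even position other than the last position. The item $e$ and the list $C(e)$ join the $C$-list of its successor, while $e$ and $W(e)$ join the $W$-list of its predecessor. An item of $C(e)$ that is in no $W$-list is corrupted and has current key $\KEY{e}$. No other item is corrupted.

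Each sequence has a \emph{suffix-min} reference to the sequence with the smallest first item among itself and those of higher rank. It is computed in constant time from the next such reference. If $e$ is the smallest first item, {\FINDMIN} returns the first item of $C(e)$, or $e$ if $C(e)$ is empty, with key $\KEY{e}$. Deleting this minimum removes it, and reports $W(e)$ if it is $e$ itself. Deleting any other item only marks it. Marked items are not reported, and a deletion goes on removing the minimum for as long as it is marked.

\paragraph*{Correctness}
An item of $C(e)$ has real key below $\KEY{e}$. An item of $W(d)$ has real key above $\KEY{d}$, and lies in the $C$-list of a later item of the same sequence. Merging preserves these facts. So does pruning, which moves $W$-entries backwards and $C$-entries forwards. They imply that the $C$-list of a first item contains only corrupted items, so removing the minimum preserves them too. It follows that {\FINDMIN} is correct, that current keys never decrease, and that items become corrupted exactly when their $W$-list is reported. During {\INSERT} and {\MELD}, the smallest first item stays first and keeps its $C$-list, so the minimum remains unmarked.

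\paragraph*{Corruptions}
Let the \emph{excess} of a suffix $X$ of a sequence be $\sum_{e\in X}(|C(e)|-|W(e)|)$. The excess of a whole sequence is its number of corrupted items. Let $\Delta(L)$ be the largest excess of a suffix of~$L$, the empty suffix included. It suffices to bound $\sum_L\Delta(L)$.

Removing the minimum does not raise this sum, since it either shortens the first $C$-list or leaves only old suffixes. Merging does not raise it, since a suffix of the result is a union of two old suffixes.

Now consider a $j$-pruning and the suffix starting at a surviving item~$e$. Each item pruned after $e$ adds one $C$-entry and one $W$-entry to this suffix, and its lists stay within the suffix. So the excess changes only if the predecessor $d$ of $e$ is pruned, and then it grows by $|C(d)|+1$. A pruning at most doubles the largest value of $|C(\cdot)|+1$ in a sequence, so $|C(d)|+1\le2^{j-1}$. Summing over all prunings, the number of corrupted items in $\SH$ is at most
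\[
\sum_{j\ge1}\frac{N(\SH)}{2^{t+2j}}\cdot2^{j-1}=\frac{N(\SH)}{2^{t+1}}\le\frac\epsilon2\,N(\SH).
\]

\paragraph*{Time}
A pruning keeps at most $s/2+1$ of $s$ items. Over two ranks above~$t$, a bound $s$ on the length therefore grows to at most $2s+1$, and a sequence of rank $t+i$ has length $O(2^{t+i/2})$. So the sequences ever created with rank $t+i$ have total length $O(N2^{-i/2})$, while those of any one rank up to $t$ have total length at most~$N$. Merging and pruning thus take $O(Nt)$ time.

An item is reported and removed at most once. Removing the first item of a sequence of rank $r$ affects at most $r+1$ suffix-min references, for a total of at most $N(t+1)+\sum_{i\ge1}i\cdot O(N2^{-i/2})=O(Nt)$.

Apart from its merges, an {\INSERT} takes constant time. A {\MELD} takes in addition constant time for each $r$ such that both heaps have a sequence of rank at least~$r$. For fixed $r$, such a meld lowers $\sum_{\SH}\min(N(\SH),2^r)$ by~$2^r$. Only insertions raise this sum, by at most one each. Hence there are at most $N/2^r$ such melds, and the additional time is $O(N)$ over all~$r$. The whole history takes $O(m+Nt)$ time, as claimed.

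\appendix
\section{Notation}

\begin{center}
\begin{tabular}{cl}
Symbol & Meaning \\
\hline
$\SH$, $\SH'$ & a heap with error parameter $\epsilon$, and its inner heap with $\epsilon/4$ \\
$N(\SH)$ & insertions into $\SH$ and into the heaps melded into it \\
$m$, $N$, $D$ & operations, insertions and deletions in a history \\
$r_0$, $b$ & rank $\ceil{\lg\frac4\epsilon}$ of a run, and the bound $2^{r_0}$ on its length \\
$L$ & a sequence or run \\
$P$, $Q$ & pools \\
$C$, $C'$ & newly corrupted items of $\SH$ and of $\SH'$ \\
$t$ & rank threshold $\ceil{\lg\frac1\epsilon}$ (Section~\ref{sec:original}) \\
$C(e)$, $W(e)$ & corruption-set and witness-set of $e$ (Section~\ref{sec:original}) \\
$\Delta(L)$ & largest excess of a suffix of $L$ (Section~\ref{sec:original}) \\
\hline
\end{tabular}
\end{center}

\end{document}
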